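\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\oP}{\overline{\cP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\In}{\mathrm{In}}
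\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\eps}{\varepsilon}

\title{Properadic homotopy transfer and cofibrancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dg properads, over a field of characteristic $0$, whose gebras can be transferred along contractions by universal formulas: they are exactly the cofibrant ones. One implication extends the homotopy transfer theorem of Hoffbeck--Leray--Vallette, with its formulas and its $\infty$-quasi-isomorphisms, from cobar constructions to all cofibrant properads. The other one shows that this range is optimal. For left reduced weight graded properads, we prove that any functorial transfer, given by a formula or not, already forces cofibrancy. This last statement is false without the weight grading.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
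\tableofcontents

\section*{Introduction}

An algebraic structure seldom survives the passage from a chain complex to a smaller one. Suppose that a complex $A$ contracts onto a complex $H$, through maps $i\colon H\to A$ and $p\colon A\to H$ and a homotopy $h$. An associative product on $A$ induces the product $p(ia\cdot ib)$ on $H$, which is only associative up to a homotopy built from $h$. The \emph{homotopy transfer theorem} says that this defect disappears for a larger type of structure, here $A_\infty$-algebras. It makes two separate assertions: a transferred structure exists, and it is computed by a formula which is the same for every $A$.

\bigskip

The first assertion is known in wide generality. After Boardman--Vogt \cite{BV73}, it was proved for cofibrant operads by Markl \cite{Mar04} and Berger--Moerdijk \cite{BM03}, and for cofibrant props by Fresse \cite{Fre10} and Johnson--Yau \cite{JY09}. The second assertion has been developed for cobar constructions $\Omega\cC$. For cooperads, see Berglund \cite{Ber14}. For operations with several inputs and several outputs, it is the theorem of Hoffbeck--Leray--Vallette \cite[Theorem~4.14]{HLV21}: when $\cC$ is a conilpotent coproperad, sums over leveled graphs give the transferred $\Omega\cC$-gebra structure and extend $i$ and $p$ to $\infty$-quasi-isomorphisms. In the same setting, these $\infty$-quasi-isomorphisms were later compared to zig-zags of quasi-isomorphisms \cite{HLV25} and interpreted as gauge transformations by Campos--Vallette \cite{CV25}.

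\bigskip

This setting excludes the properads whose differential has terms of order higher than two, like the minimal model of associative bialgebras. Moreover, all of the above results give sufficient conditions only. The goal of this paper is to find the exact range of the theorem. We call \emph{transfer formula} a linear combination of connected graphs in $i$, $p$, $h$, and the original operations, one for each operation, which satisfies the required relations for formal reasons and which does nothing when the contraction is trivial (Definition~\ref{def:formula}). Our main result is that \emph{a dg properad admits a transfer formula if and only if it is cofibrant} (Theorem~\ref{thm:main}). No assumption is made on the arities, on the degrees, or on the existence of an augmentation.

\bigskip

For a cofibrant properad, the formula comes with $\infty$-quasi-isomorphisms which satisfy $p_\infty\circ i_\infty=\id$ (Theorem~\ref{thm:HTT}). When the properad is cellular and augmented, the transfer is also given by one integral equation, which needs no side condition on the homotopy (Theorem~\ref{thm:flow}). In the left reduced case, the choice of a formula is immaterial: any procedure which is functorial and which does nothing on trivial contractions produces a gebra naturally weakly equivalent to the original one (Theorem~\ref{thm:unique}).

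\bigskip

One may object that the converse depends on what is called a formula, and ask whether such a \emph{functorial transfer}, of whatever nature, can only exist for cofibrant properads. Since there are no free gebras, natural operations cannot be read off a universal example. We construct instead test gebras from graphs and from their unfoldings. They show that the answer is positive for all left reduced weight graded dg properads (Theorem~\ref{thm:functorial}). Without the grading the answer is negative, already for augmented dg algebras (Proposition~\ref{prop:counter}). To our knowledge, the two converse statements are new even for operads.

\subsection*{Layout}
The first section defines the two kinds of transfer procedures. The second one contains the homotopy transfer theorem for cofibrant properads. The converse is proved for transfer formulas in the third section and for functorial transfers in the fourth one. The last section is devoted to examples.

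\subsection*{Conventions}
We work with homologically $\mathbb{Z}$-graded complexes over a field $\kk$ of characteristic $0$, with the Koszul sign rule. All complements and sections are chosen equivariantly. Our notations follow \cite{HLV21}, except that an $\Sy$-bimodule $V$ has components $V(m,n)$, with $m$ outputs and $n$ inputs, for all $m,n\geqslant 0$. It is \emph{left reduced} when $V(0,n)=0$ for all $n$, which is the standing assumption of \emph{loc.\ cit.} Graphs are connected and directed from top to bottom, they have no directed cycle, and their legs are numbered. Legs count as edges. The free properad is denoted by $\G(V)$, its part spanned by graphs with $N$ vertices by $\G(V)^{(N)}$, and $\G(V)^{(0)}$ by $\I$. The letter $\cP$ stands for a dg properad whose identity is non-zero. Morphisms of gebras are strict unless they are called $\infty$-morphisms. If $x$ has arity $(m,n)$ and if $f,g$ are unary of degree $0$, we write $fxg$ for $f^{\otimes m}\circ x\circ g^{\otimes n}$.

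\section{Transfer procedures}

\subsection{Cofibrant properads}

\begin{definition}[Cellular and cofibrant properads]
A dg properad is \emph{cellular} if its underlying graded properad is $\G(V)$, with $V=\bigoplus_{r\geqslant 0}V_r$ and $dV_r\subset\G(V_{<r})$. It is \emph{cofibrant} if it is a retract of a cellular one.
\end{definition}

Equivalently, a cofibrant properad has the left lifting property with respect to surjective quasi-isomorphisms, see \cite[Appendix~A]{MV09}. By killing cycles, one gets a surjective quasi-isomorphism onto any $\cP$ from a cellular properad, which is left reduced if $\cP$ is. So a left reduced cofibrant properad is a retract of a left reduced cellular one.

\begin{lemma}\label{lem:cell}
A dg properad of the form $\G\big(\bigoplus_{r\geqslant 0}V_r\big)$ with $dV_r\subset V_r\oplus\G(V_{<r})$ is cellular.
\end{lemma}

\begin{proof}
Since $\G(V_{<r})$ is stable under $d$, the component $V_r\to V_r$ of $d$ squares to zero. Replace $V_r$ by two consecutive summands: first the kernel of this component, then a complement.
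\end{proof}

\begin{example}\label{ex:cell}
The cobar construction of a conilpotent dg coproperad is cellular: split the coradical filtration and apply the lemma. So is any quasi-free properad generated in non-negative degrees: take for $V_r$ the generators of degree $r$.
\end{example}

\subsection{Contractions and paths}

\begin{definition}[Contraction]
A \emph{contraction} of $A$ onto $H$ consists of chain maps $i\colon H\to A$ and $p\colon A\to H$ and of a degree $1$ map $h\colon A\to A$ such that
\[ip-\id=dh+hd\ ,\qquad pi=\id\ ,\qquad hi=0\ ,\qquad ph=0\ ,\qquad h^2=0\ .\]
It is \emph{trivial} if $H=A$, $i=p=\id$, and $h=0$. We set $\pi=ip$.
\end{definition}

A contraction makes $A$ into a module over the dg algebra $\J$ with basis $1,\pi,h$, where
\[\pi^2=\pi\ ,\qquad \pi h=h\pi=h^2=0\ ,\qquad \partial h=\pi-1\ .\]
We view $\J$ as a dg properad concentrated in arity $(1,1)$.

\medskip

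Let $\kk[t,dt]$ be the algebra of polynomial forms, with $|dt|=-1$. For a complex or a dg properad $(\cE,\partial)$, we set $\cE[t,dt]=\kk[t,dt]\otimes\cE$. We denote its differential by $D$ and the evaluations at $0$ and $1$ by $\ev_0$ and $\ev_1$. The operator $\int_1^t$ sends $f(t)\,dt\otimes x$ to $\int_1^tf(s)ds\otimes x$ and $f(t)\otimes x$ to $0$. It satisfies
\begin{equation}\label{eq:stokes}
D\circ\int_1^t+\int_1^t\circ\, D=\id-\ev_1\ .
\end{equation}

\begin{definition}[Path]
A \emph{path} is a morphism of dg properads $\Phi\colon\cP\to\cE[t,dt]$. It goes from $\ev_0\Phi$ to $\ev_1\Phi$.
\end{definition}

The element
\begin{equation}\label{eq:K}
\K=\pi+t(1-\pi)-dt\,h\ \in\ \J[t,dt]
\end{equation}
is a cycle of degree $0$, equal to $\pi$ at $0$ and to $1$ at $1$. The elements $h_n=\ev_0\int_1^t\K^{\otimes n}$ of $\J^{\otimes n}$ are the usual symmetric homotopies, with $h_0=0$. By \eqref{eq:stokes}, and since each of their terms has a factor $h$, they satisfy
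\begin{equation}\label{eq:hn}
\partial h_n=\pi^{\otimes n}-1\ ,\qquad h_n\pi^{\otimes n}=\pi^{\otimes n}h_n=0\ .
\end{equation}

\subsection{Functorial transfers and transfer formulas}
Let $\Con(\cP)$ be the category of $\cP$-gebras $(A,\alpha)$ equipped with a contraction of the underlying complex. Its morphisms are the morphisms of gebras $f\colon A\to A'$ such that $fh=h'f$. They satisfy $f\pi=\pi'f$ and they induce chain maps $p'fi\colon H\to H'$.

\begin{definition}[Functorial transfer]
A \emph{functorial transfer} assigns a $\cP$-gebra structure on $H$ to every object of $\Con(\cP)$, in such a way that
\begin{itemize}
\item[$\diamond$] the maps induced by the morphisms of $\Con(\cP)$ are morphisms of $\cP$-gebras,
\item[$\diamond$] the structure assigned to a trivial contraction is the original one.
\end{itemize}
\end{definition}

The second condition rules out the zero structure. We do \emph{not} ask that the result be weakly equivalent to $A$.

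\medskip

The operations that one can write down on an object of $\Con(\cP)$ form the coproduct of dg properads $\U(\cP)=\cP\vee\J$. Its part
\[\W(\cP)=\pi\,\U(\cP)\,\pi\]
is a dg properad with identity $\pi$, which acts on $H$ by $x\mapsto pxi$. The trivial contraction corresponds to the morphism $\eps\colon\U(\cP)\to\cP$ which is the identity on $\cP$ and which sends $\pi$ to $1$ and $h$ to $0$. It restricts to a morphism $\W(\cP)\to\cP$. For operads, this algebraic form of the Boardman--Vogt construction \cite{BV73,BM06} is due to Chuang--Lazarev \cite{CL10}.

\begin{definition}[Transfer formula]\label{def:formula}
A \emph{transfer formula} is a morphism of dg properads $\sigma\colon\cP\to\W(\cP)$ such that $\eps\sigma=\id$.
\end{definition}

A morphism of $\Con(\cP)$ commutes with the action of $\U(\cP)$. Therefore any transfer formula defines a functorial transfer.

\section{The homotopy transfer theorem for cofibrant properads}

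\subsection{The universal path}
Let $\U(\cP)^\pi$ be the space of operations $x\in\U(\cP)$ such that $\pi x=x\pi$. Consider a composite $z$ of such operations along a graph. If one puts $\pi$ on all the output legs, then one can copy it onto all the edges, by treating the vertices from bottom to top. The same holds starting from the input legs. So $\pi z$ and $z\pi$ are both equal to the composite with $\pi$ on every edge. It follows that $\U(\cP)^\pi$ is a dg sub-properad and that
\begin{equation}\label{eq:compress}
\U(\cP)^\pi\longrightarrow\W(\cP)\ ,\qquad x\longmapsto\pi x\pi
\end{equation}
is a morphism of dg properads. In order to transfer a structure, it is thus enough to deform it into one which commutes with $\pi$.

\begin{proposition}\label{prop:path}
Let $\cP$ be cofibrant. There is a path $\Phi\colon\cP\to\U(\cP)[t,dt]$ such that $\ev_1\Phi$ is the canonical map, $\ev_0\Phi$ takes values in $\U(\cP)^\pi$, and $\eps\Phi$ is the constant path at $\id_\cP$.

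When $\cP=\G(V)$ is cellular, it is given on $v\in V_r$, by induction on $r$, by
\begin{equation}\label{eq:rec}
y(v)=v+\int_1^t\Phi(dv)\ ,\qquad \Phi(v)=y(v)-D\Big((1-t)\,\eta\big(\ev_0\,y(v)\big)\Big)\ ,
\end{equation}
where $\eta(x)=-h_m\circ x\pi-(-1)^{|x|}\,\pi x\circ h_n$ for $x$ of arity $(m,n)$.
\end{proposition}

\begin{remark}
This is the usual lifting argument, made effective and performed once in a universal properad. Universal props were used in a similar way by Yalin \cite{Yal14} to get functorial path objects.
\end{remark}

\begin{proof}
The maps $Lx=\pi x$ and $Rx=x\pi$ are commuting idempotent chain maps. So $O=(1-L)R+(1-R)L$ is an idempotent with kernel $\U(\cP)^\pi$. By \eqref{eq:hn}, the equivariant map $\eta$ satisfies $\partial\eta+\eta\partial=O$ and vanishes on $\U(\cP)^\pi$.

Let $\cP$ be cellular, suppose that $\Phi$ has been constructed on $\G(V_{<r})$ with the required properties, and let $v\in V_r$. The element $\Phi(dv)$ is a cycle whose value at $1$ is $dv$. So \eqref{eq:stokes} gives
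\[D\Phi(v)=Dy(v)=dv+\Phi(dv)-dv=\Phi(dv)\ .\]
We also have $\ev_1\Phi(v)=v$. Set $y_0=\ev_0\,y(v)$. Its boundary $\partial y_0=\ev_0\Phi(dv)$ lies in $\U(\cP)^\pi$, so it is killed by $\eta$, and
\[\ev_0\Phi(v)=y_0-\partial\eta y_0=(1-O)y_0\ \in\ \U(\cP)^\pi\ .\]
Finally, $\eps\eta=0$ and $\eps\Phi(dv)$ has no term in $dt$, so $\eps\Phi(v)=v$. This completes the induction.

In general, let $s\colon\cP\to\cQ$ and $q\colon\cQ\to\cP$ satisfy $qs=\id$, with $\cQ$ cellular. The path $\U(q)\circ\Phi_\cQ\circ s$ has the required properties.
\end{proof}

\subsection{The homotopy transferred structure}

\begin{theorem}[Homotopy transfer theorem]\label{thm:HTT}
For any cofibrant dg properad $\cP$, the map $\sigma=\pi(\ev_0\Phi)\pi$ is a transfer formula. Let $(A,\alpha)$ be a $\cP$-gebra with a contraction onto $H$, and let $\beta$ be the structure given by $\sigma$ on $H$.
\begin{enumerate}
\item There is a path, natural with respect to $\Con(\cP)$, from a structure $\alpha_0$ on $A$ to $\alpha$, such that both $i$ and $p$ are morphisms of $\cP$-gebras between $(H,\beta)$ and $(A,\alpha_0)$.
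\item For any left reduced conilpotent dg coproperad $\cC$ and any morphism $\Omega\cC\to\cP$, the maps $i$ and $p$ extend to $\infty$-quasi-isomorphisms of $\Omega\cC$-gebras
\[i_\infty\colon(H,\beta)\rightsquigarrow(A,\alpha)\ ,\qquad p_\infty\colon(A,\alpha)\rightsquigarrow(H,\beta)\ ,\qquad\text{with}\quad p_\infty\circ i_\infty=\id\ .\]
\end{enumerate}
\end{theorem}

\begin{remark}
The notion of an $\infty$-morphism is only defined for gebras over a cobar construction, which explains the form of the second point. The case $\cP=\Omega\cC$ gives back the statement of \cite[Theorem~4.14]{HLV21}. For any left reduced $\cP$, one can take for $\cC$ the bar construction of $\cP$ if it is augmented, and that of $\I\oplus\cP$ in general.
\end{remark}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:path} and from \eqref{eq:compress}. The path of Point~(1) is the composite of $\Phi$ with $\U(\cP)\to\End_A$. For $x\in\cP$, the operation $\alpha_0(x)$ commutes with $\pi$ and $\beta(x)=p\alpha_0(x)i$. Hence $\alpha_0(x)i=i\beta(x)$ and $p\alpha_0(x)=\beta(x)p$. Lemma~\ref{lem:isotopy} below provides an $\infty$-isotopy $F\colon(A,\alpha_0)\rightsquigarrow(A,\alpha)$, which is invertible by \cite[Theorem~3.22]{HLV21}. We set $i_\infty=F\circ i$ and $p_\infty=p\circ F^{-1}$.
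\end{proof}

The following lemma is a form of the correspondence between gauge equivalences and $\infty$-isotopies of \cite{CV25}. We include a proof, which gives a formula for $F$.

\begin{lemma}\label{lem:isotopy}
Let $\cC$ be a left reduced conilpotent dg coproperad. Any path of $\Omega\cC$-gebra structures on $A$ from $\alpha_0$ to $\alpha_1$ induces an $\infty$-isotopy $(A,\alpha_0)\rightsquigarrow(A,\alpha_1)$, that is an $\infty$-morphism whose first component is $\id_A$.
\end{lemma}

\begin{proof}
Let $(M,d_M)$ be the bifree monoid $\mathrm{S}\cC$-comodule $\mathrm{S}\cC\,\square\,\mathrm{S}A$. By \cite[Proposition~3.6]{HLV21}, there is an isomorphism $a\mapsto d_a$ from the convolution dg Lie algebra $\mathrm{Hom}_\Sy(\cC,\End_A)$ to the dg Lie algebra of biderivations of $M$, with differential $[d_M,-]$. By \cite[Definition~3.11]{HLV21}, an $\infty$-morphism between twisting morphisms $a$ and $a'$ is a chain map $(M,d_M+d_a)\to(M,d_M+d_{a'})$ which preserves the product and the coaction.

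The path is a twisting morphism $a(t)+dt\,\lambda(t)\colon\cC\to\End_A[t,dt]$, which vanishes on $\I$. The coefficient of $dt$ in its Maurer--Cartan equation reads $\dot a=\partial\lambda+[a,\lambda]$. So $Q_t=d_M+d_{a(t)}$ satisfies $\dot Q_t=[Q_t,d_{\lambda(t)}]$. Set
\[F_t=\sum_{N\geqslant0}(-1)^N\int_{t\geqslant t_1\geqslant\cdots\geqslant t_N\geqslant0}d_{\lambda(t_1)}\cdots d_{\lambda(t_N)}\ .\]
Each factor splits off a vertex labeled by $\overline{\cC}$. By conilpotency, this sum is finite, and polynomial in $t$, on each element of $M$. It satisfies $F_0=\id$ and $\dot F_t=-d_{\lambda(t)}F_t$. The difference $X_t=Q_tF_t-F_tQ_0$ then satisfies $X_0=0$ and $\dot X_t=-d_{\lambda(t)}X_t$, so it vanishes, as one sees on its term of lowest order in $t$. Since $d_{\lambda(t)}$ is a biderivation, the same uniqueness argument shows that $F_t$ preserves the product and the coaction. Since $\lambda$ vanishes on $\I$, the map $F_1$ is the identity on $A$.
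\end{proof}

\subsection{The flow equation}
Let now $\cP=\G(V)$ be cellular and augmented. After translating the generators by multiples of the identity, we may assume that they lie in the augmentation ideal, so that $dV\subset\G(V)^{(\geqslant1)}$. In this case there is a shorter formula, which only requires a \emph{homotopy retract}: chain maps $i$, $p$ and a degree $1$ map $h$ such that $ip-\id=dh+hd$. Formula \eqref{eq:K}, with $\pi=ip$, still defines a cycle $\K$ of $\End_A[t,dt]$. For a degree $0$ equivariant map $a\colon V\to\End_A[t,dt]$, we denote by
\[a^\K\colon\G(V)^{(\geqslant1)}\to\End_A[t,dt]\]
the map which composes along graphs, with $a$ at the vertices and $\K$ on every internal edge.

\begin{theorem}[Flow equation]\label{thm:flow}
Let $(A,\alpha)$ be a $\cP$-gebra with a homotopy retract onto $H$. Define $a$ on $V_r$, by induction on $r$, by
\begin{equation}\label{eq:flow}
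a(v)=\alpha(v)+\int_1^ta^\K(dv)\ .
\end{equation}
\begin{enumerate}
\item The operations $\beta(v)=p\,\big(\ev_0\,a(v)\big)\,i$ define a $\cP$-gebra structure on $H$.
\item The assignment $v\mapsto\K a(v)$, respectively $v\mapsto a(v)\K$, is a path to $\alpha$ from a structure for which $i$, respectively $p$, is a morphism of $\cP$-gebras.
\item In the case of a contraction, there is a path to $\alpha$ from the structure $v\mapsto i\beta(v)p$, which is the direct sum of $(H,\beta)$ and of the acyclic complex $\ker p$ with trivial structure.
\end{enumerate}
\end{theorem}

\begin{remark}
By Point~(2) and Lemma~\ref{lem:isotopy}, both $i$ and $p$ extend to $\infty$-morphisms without any side condition, as Markl \cite{Mar06a} showed for $A_\infty$-algebras. Points~(2) and~(3) should be compared with \cite[Section~2]{CV25}, where two structures as in Point~(2) are obtained for cobar constructions and contractions. Equation \eqref{eq:flow} is modeled on the renormalisation group equation \cite{Pol84,Cos11}, with $\K$ in the role of the propagator.
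\end{remark}

\begin{proof}
We claim that $Da^\K=a^\K d$. Since $\K$ is a cycle and since no trivial graph appears in $dV$, this relation holds on $\G(V_{<r})^{(\geqslant1)}$ as soon as it holds on $V_{<r}$. For $v\in V_r$, the element $a^\K(dv)$ is then a cycle whose value at $1$ is $\alpha(dv)=\partial\alpha(v)$. So \eqref{eq:stokes} gives $Da(v)=a^\K(dv)$, and the claim follows by induction.

At $t=0$, the internal edges carry $ip$. Hence the morphism of graded properads generated by $\beta$ is equal to $p(\ev_0\,a^\K)i$ on non-trivial graphs, and it is a chain map. This proves Point~(1). Similarly, the two assignments of Point~(2) extend to non-trivial graphs as $\K a^\K$ and $a^\K\K$, which are chain maps. Writing $a_0=\ev_0\,a(v)$, we have $(\pi a_0)i=i\beta(v)$ and $p(a_0\pi)=\beta(v)p$.

For Point~(3), let $\psi$ be the endomorphism of $\kk[t,dt]$ given by $t\mapsto t^2$. The side conditions give
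\[\K^2=\pi+t^2(1-\pi)-2t\,dt\,h=\psi(\K)\ .\]
So $v\mapsto\K\,\psi(a(v))\,\K$ extends to non-trivial graphs as the chain map $\K\,\psi(a^\K)\,\K$. Its values at $0$ and $1$ are $\pi a_0\pi=i\beta(v)p$ and $\alpha(v)$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}[Uniqueness of the transfer]\label{thm:unique}
Let $\cP$ be cofibrant and left reduced, and let $\beta$ be the structure of Theorem~\ref{thm:HTT}. Let $\beta'$ be the structure given by any functorial transfer. There are quasi-isomorphisms of $\cP$-gebras, natural with respect to $\Con(\cP)$,
\[(A,\alpha)\longleftarrow A[t,dt]\longrightarrow(H,\beta)\longleftarrow H[t,dt]\longrightarrow(H,\beta')\ .\]
\end{theorem}

\begin{proof}
Set $Z=A[t,dt]$ and let $\mu_n\colon Z^{\otimes n}\to A^{\otimes n}[t,dt]$ be the multiplication of forms. We view the path $\Phi$ of Theorem~\ref{thm:HTT} as a family of $\kk[t,dt]$-linear operations. We first construct a natural $\cP$-gebra structure $\zeta$ on $Z$ such that
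\begin{equation}\label{eq:cover}
\mu_m\circ\zeta(x)=\Phi(x)\circ\mu_n\qquad\text{for}\ x\in\cP(m,n)\ .
\end{equation}
Since $\cP$ is a retract of a left reduced cellular properad, we may assume for this that $\cP=\G(V)$ is cellular. Relation \eqref{eq:cover} is stable under tensor products, composites, and permutations, so it is enough to satisfy it on $V$.

For $m\geqslant1$, the multiplication $\kk[t,dt]^{\otimes m}\to\kk[t,dt]$ is a surjective quasi-isomorphism. Fix an equivariant chain section $s_m$ and an equivariant homotopy $\kappa_m$ with $\partial\kappa_m=1-s_m\mu_m$ and $\mu_m\kappa_m=0$, and let them act on the factors made of forms. For $v\in V_r(m,n)$, set
\[\zeta(v)=s_m\circ\Phi(v)\circ\mu_n+\kappa_m\circ\zeta(dv)\ .\]
This is natural and it satisfies \eqref{eq:cover}. By induction on $r$, we get
\[\partial\zeta(v)=s_m\circ\Phi(dv)\circ\mu_n+(1-s_m\mu_m)\circ\zeta(dv)=\zeta(dv)\ .\]

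Since $\ev_j^{\otimes n}=\ev_j\circ\mu_n$, Relation \eqref{eq:cover} shows that $\ev_1\colon Z\to(A,\alpha)$ and $p\,\ev_0\colon Z\to(H,\beta)$ are morphisms of $\cP$-gebras. These are the first two arrows. Equip $Z$ with the induced contraction onto $H[t,dt]$, and $(H,\beta)$ with the trivial one. Both arrows are then morphisms of $\Con(\cP)$. Their images under the given functorial transfer are the last two arrows, whose underlying maps are the quasi-isomorphisms $\ev_0$ and $\ev_1$.
\end{proof}

\section{The range of transfer formulas}

\subsection{Main result}

\begin{theorem}\label{thm:main}
A dg properad admits a transfer formula if and only if it is cofibrant.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{thm:HTT}. Conversely, a transfer formula exhibits $\cP$ as a retract of $\W(\cP)$, which is cellular by Proposition~\ref{prop:W} below.
\end{proof}

\subsection{Block decomposition}

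\begin{proposition}\label{prop:W}
For any dg properad $\cP$, the dg properad $\W(\cP)$ is cellular.
\end{proposition}

For operads, one finds the generators by cutting all the edges labeled by $\pi$. This does not work for graphs, since the resulting pieces may form a directed cycle. Some of these edges have to be kept inside the generators.

\begin{proof}
\emph{Step 1: a presentation.} The coproduct $\G(\cP)\vee\J$ is spanned by the graphs whose vertices are labeled by $\cP$ and whose edges, legs included, are labeled by $\J$. The properad $\U(\cP)$ is its quotient by the ideal generated by the kernel of $\G(\cP)\to\cP$. Let us apply the idempotent $x\mapsto\pi x\pi$ to this presentation. We get the properad $\cF$ of graphs with vertices labeled by $\cP$, internal edges labeled by $1$, $\pi$, or $h$, and legs labeled by $\pi$. Its composition is the grafting along edges labeled by $\pi$. The properad $\W(\cP)$ is the quotient of $\cF$ by the span of the following relations.
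\begin{enumerate}
\item[(R1)] A vertex labeled by the composite of a non-trivial graph $\gamma\in\G(\cP)$ can be replaced by $\gamma$, with internal edges labeled by $1$.
\item[(R2)] A vertex labeled by the identity of $\cP$ can be erased, the labels of its two edges being multiplied in $\J$.
\end{enumerate}

\emph{Step 2: $\cF$ is free.} On the vertices of a labeled graph, consider the preorder generated by the following rule: an edge from $x$ to $y$ gives $x\geqslant y$, and it also gives $y\geqslant x$ when its label is $1$ or $h$. We call \emph{block} an equivalence class of this preorder, together with all the edges between its vertices. A chain which proves that two vertices are equivalent stays in their class. So a block is connected and, as a graph of its own, it has only one block. The edges between distinct blocks are labeled by $\pi$, and shrinking the blocks leaves no directed cycle. Conversely, when one grafts graphs with one block each, they become the blocks of the result. Therefore $\cF=\G(Y)$ as a graded properad, where $Y$ is spanned by the graphs with exactly one block.

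\emph{Step 3: the relations take place in the blocks.} In (R1), all the vertices of $\gamma$ are equivalent, and shrinking $\gamma$ induces a bijection on blocks. So this relation is obtained by grafting from a relation (R1) between elements of $Y$.

In (R2), let $x$ be the erased vertex and let $\lambda,\lambda'$ be the labels of its edges. If $x$ is alone in its block, then $\lambda=\lambda'=\pi$, and the relation is obtained by grafting from $x_0=1$, where $x_0\in Y(1,1)$ is the corolla labeled by the identity and $1$ is the trivial graph. Suppose that $x$ is not alone in its block. If $\lambda\lambda'=0$, the relation says that the graph vanishes, and the same relation makes the block of $x$ vanish. If $\lambda\lambda'\neq0$, then $\lambda\lambda'$ belongs to $\{1,h\}$ exactly when both $\lambda$ and $\lambda'$ do. So erasing $x$ does not change the preorder on the other vertices, and the relation is again obtained by grafting from a relation (R2) between elements of $Y$.

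Let $X$ be the quotient of $Y$ by those relations (R1) and (R2) whose two sides lie in $Y$. We have shown that
\[\W(\cP)=\G(X)/(x_0-1)\ .\]
The relations are homogeneous for the number $r$ of edges labeled by $h$, so $X=\bigoplus_{r\geqslant0}X_r$. The element $x_0$ is non-zero in $X_0$, since $\eps$ sends it to the identity of $\cP$. Let $V_0$ be a complement of $\kk x_0$ in $X_0$ and let $V_r=X_r$ for $r\geqslant1$. Then $\W(\cP)=\G(\bigoplus_rV_r)$.

\emph{Step 4: the differential.} It is the sum of two parts. The first one applies $d_\cP$ to a vertex. It does not change the underlying graph or its edge labels, so it preserves the image of $X_r$. The second one replaces a label $h$ by $\pi-1$. It sends $X_r$ to graphs with $r-1$ labels $h$, whose blocks lie in $X_{<r}$. Hence $dV_r\subset V_r\oplus\G(V_{<r})$, and Lemma~\ref{lem:cell} applies.
\end{proof}

\section{The range of functorial transfers}

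\subsection{Main result}
We say that $\cP$ is \emph{weight graded} if $\cP=\I\oplus\bigoplus_{k\geqslant1}\cP_{(k)}$, if the weight is additive under composition, and if $d\cP_{(k)}\subset\cP_{(1)}\oplus\cdots\oplus\cP_{(k)}$. Quadratic properads, their bar-cobar resolutions, and the cobar constructions of their Koszul duals are of this form.

\begin{theorem}\label{thm:functorial}
For a left reduced weight graded dg properad $\cP$, the following assertions are equivalent.
\begin{enumerate}
\item It admits a functorial transfer.
\item Its underlying graded properad is free on a weight graded $\Sy$-bimodule.
\item It is cofibrant.
\item It admits a transfer formula.
\end{enumerate}
\end{theorem}

The main step does not use the weight. Let $\cP=\I\oplus\oP$ be augmented. Let $V$ be its dg $\Sy$-bimodule of indecomposables, that is the quotient of $\oP$ by the composites of at least two elements of $\oP$. Any graded section $V\to\oP$ induces a morphism of graded properads $q\colon\G(V)\to\cP$.

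\begin{proposition}\label{prop:inj}
If a left reduced augmented dg properad admits a functorial transfer, then $q$ is injective.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:functorial}]
Choose a section which preserves the weight. Then $q$ is surjective, by induction on the weight, so Proposition~\ref{prop:inj} gives $(1)\Rightarrow(2)$. Lemma~\ref{lem:cell}, applied to the weight grading of the generators, gives $(2)\Rightarrow(3)$. The implication $(3)\Rightarrow(4)$ is Theorem~\ref{thm:HTT}, and $(4)\Rightarrow(1)$ was noted after Definition~\ref{def:formula}.
\end{proof}

To prove Proposition~\ref{prop:inj}, we construct a gebra in which all composites vanish, so that it satisfies every possible relation, but whose transferred structure violates a given one.

\subsection{Test gebras}
Let $A$ be a complex with an equivariant chain map $V\to\End_A$. Suppose that there is a subcomplex $A_0$ such that every operation takes its values in a tensor power of $A_0$ and vanishes as soon as one of its arguments lies in $A_0$. All composites of at least two operations then vanish, so $A$ is a $\cP$-gebra through $\cP\to\I\oplus V$. We call it a \emph{square-zero gebra}. The element $q(v)$ acts on it as $v$ does.

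\medskip

Fix a graph $\Gamma$ with $N\geqslant1$ vertices, each of which has at least one output. For a vertex $w$, let $\In(w)$ and $\Out(w)$ be its sets of input and output edges, and let $V(w)=V(\Out(w),\In(w))$. Consider the free unital graded commutative algebra
\[\Lambda=\mathrm{Sym}\Big(\kk\xi\oplus\bigoplus_wV(w)\Big)\ ,\qquad|\xi|=1\ ,\]
with the differential given by that of $V$ and by $d\xi=1$. Choose one output of each vertex $w$. For $v\in V(w)$, let
\[\theta_w(v)\colon\Lambda^{\otimes\In(w)}\to\Lambda^{\otimes\Out(w)}\]
be the map which multiplies $v$ with all its arguments, puts the result on the chosen output, and puts $1$ on the other outputs. The map $\theta_w$ is a chain map.

\begin{definition}[Net]
A \emph{net} over $\Gamma$ consists of a finite set of \emph{tokens}, each lying over an edge of $\Gamma$, and of a finite set of \emph{events}, each lying over a vertex. An event over $w$ has one input token over each edge of $\In(w)$ and one output token over each edge of $\Out(w)$.
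\end{definition}

The graph $\Gamma$ itself is a net. To a net $S$ we associate the sum $E_S=\bigoplus_x\Lambda_x$ of copies of $\Lambda$ indexed by its tokens. An event $\tau$ over $w$ defines a copy $\theta_\tau$ of $\theta_w$, which acts between the summands indexed by its inputs and by its outputs, and which is zero on the other summands. For $v\in V(m,n)$, we set
\[\theta_S(v)=\sum_\tau\sum_g\ g^{-1}\cdot\theta_\tau(g\cdot v)\ \colon\ E_S^{\otimes n}\to E_S^{\otimes m}\ ,\]
where $g$ runs over the pairs of bijections from $\{1,\dots,m\}$ and $\{1,\dots,n\}$ to the outputs and to the inputs of $\tau$. This is an equivariant chain map $V\to\End_{E_S}$, which we extend to $\G(V)$.

\begin{lemma}\label{lem:faithful}
If $r\in\G(V)^{(N)}$ has the arity of $\Gamma$ and a non-zero component on $\Gamma$, then $\theta_\Gamma(r)\neq0$.
\end{lemma}

\begin{proof}
Evaluate $\theta_\Gamma(r)$ on the units of the summands indexed by the input legs of $\Gamma$, and take the component indexed by the output legs. Multiply the factors of the result in $\Lambda$ and project onto the summand $\bigotimes_wV(w)$.

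Before the last projection, a graph $\Gamma'$ with $N$ vertices contributes one term for each map $\Gamma'\to\Gamma$ which respects the numbered legs and which is bijective on the inputs and on the outputs of each vertex. This term is the product of the transported labels. The projection retains the maps which are bijective on vertices, and these are the isomorphisms. So we obtain the image of the component of $r$ in $\big(\bigotimes_wV(w)\big)_{\mathrm{Aut}\,\Gamma}$ under the norm map, which is injective in characteristic $0$.
\end{proof}

We now double $E_S$. On $A_S=E_S\oplus E_S$, let $v$ act by $\Delta\,\theta_S(v)\,\nabla$, where $\Delta(a)=(a,a)$ and $\nabla(a,b)=a-b$. Since $\nabla\Delta=0$, this is a square-zero gebra. It contracts onto $E_S$ by
\[i(a)=(a,0)\ ,\qquad p(a,b)=a\ ,\qquad h(a,b)=(0,-\xi b)\ .\]

\subsection{Unfoldings}
Suppose given a functorial transfer, and let $\beta$ be the structure that it produces on $E_\Gamma$ from $A_\Gamma$. Since every vertex has an output, we can choose, from top to bottom, an integer $\ell(e)$ for each edge $e$ of $\Gamma$, called its \emph{level}, in such a way that
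\[\sum_{e\in\Out(w)}\ell(e)-\sum_{e\in\In(w)}\ell(e)=1\qquad\text{for every vertex}\ w\ .\]
This grades the tensor powers of $E_\Gamma$, and $\theta_\Gamma(v)$ raises the level by exactly $1$.

\begin{lemma}\label{lem:leading}
For $v\in V(m,n)$, all the non-zero components of $\beta(qv)-\theta_\Gamma(v)$ raise the level by at least $2$.
\end{lemma}

The proof uses a variant of the unfolding of a Petri net \cite{NPW81}.

\begin{proof}
Fix edges $e_1,\dots,e_n$ of $\Gamma$, not necessarily distinct. We build a net $S$ as follows. Start with $n$ distinct \emph{initial} tokens $x_1,\dots,x_n$ over $e_1,\dots,e_n$. Then treat the vertices $w$ of $\Gamma$ from top to bottom: for each choice of an existing token over each edge of $\In(w)$, create one event with these inputs and with new tokens as outputs. So every non-initial token is an output of exactly one event.

Let $B\subset A_S$ consist of the pairs $(a,b)$ such that $b$ has no component on the initial tokens. It is a sub-gebra, which still contracts onto $E_S$. Let $\widetilde\beta$ be the structure transferred from $B$ to $E_S$, and let $\rho$ be the restriction of $\widetilde\beta(qv)-\theta_S(v)$ to $\Lambda_{x_1}\otimes\cdots\otimes\Lambda_{x_n}$. We use three kinds of morphisms of $\Con(\cP)$.

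\smallskip

\emph{The folding map.} Let $f\colon E_S\to E_\Gamma$ send each $\Lambda_x$ identically to the summand of the edge under $x$. Any family of tokens over $\In(w)$ is the input of exactly one event over $w$, so $f$ intertwines $\theta_S$ and $\theta_\Gamma$. Hence $f\oplus f\colon B\to A_\Gamma$ is a morphism of $\Con(\cP)$. By functoriality, the restriction of $\beta(qv)-\theta_\Gamma(v)$ to $\Lambda_{e_1}\otimes\cdots\otimes\Lambda_{e_n}$ is $f^{\otimes m}\circ\rho$. It is thus enough to consider a non-zero component of $\rho$, with values in $\Lambda_{y_1}\otimes\cdots\otimes\Lambda_{y_m}$, and to show that it raises the level by at least $2$, the level of a token being that of its edge.

\smallskip

\emph{The truncation.} Call an event \emph{early} if all its inputs are initial. Call a token \emph{early} if it is initial or if it is an output of an early event. They form a net $S'$ in which no output is an input, so $(E_{S'},\theta_{S'})$ is a square-zero gebra. We give it the trivial contraction. Let $\mathrm{pr}\colon E_S\to E_{S'}$ be the projection. The map $B\to E_{S'}$ given by $(a,b)\mapsto\mathrm{pr}(a)$ is a morphism of $\Con(\cP)$. Indeed, it vanishes on the image of $h$; it kills the terms of the events which are not early, since they have at least one output; and an early event only reads initial components, on which $a-b$ and $a$ agree. The two axioms of a functorial transfer now give
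\[\mathrm{pr}^{\otimes m}\circ\widetilde\beta(qv)=\theta_{S'}(v)\circ\mathrm{pr}^{\otimes n}=\mathrm{pr}^{\otimes m}\circ\theta_S(v)\ .\]
So $\mathrm{pr}^{\otimes m}\circ\rho=0$, and \emph{some $y_j$ is not early}.

\smallskip

\emph{The rescalings.} In the free abelian group on the tokens, let $b_\tau$ be the sum of the outputs of $\tau$ minus the sum of its inputs. Let $c$ be an integral linear form on this group which vanishes on all the $b_\tau$. Multiplication by $2^{c(x)}$ on each $\Lambda_x$ induces an automorphism of $B$ in $\Con(\cP)$, so it commutes with $\widetilde\beta(qv)$, as well as with $\theta_S(v)$. Hence $c$ vanishes on $\sum y_j-\sum x_j$. Since this holds for all such $c$, there are rational numbers $k_\tau$ with
\begin{equation}\label{eq:balance}
\sum_{j=1}^my_j-\sum_{j=1}^nx_j=\sum_\tau k_\tau b_\tau\ .
\end{equation}
If $y$ is an output of $\tau$, the coefficient of $y$ in this relation gives
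\begin{equation}\label{eq:count}
k_\tau=\#\{j\mid y_j=y\}+\sum_{\tau'\ \text{with input}\ y}k_{\tau'}\ .
\end{equation}
Every event has an output, and the events $\tau'$ lie over a lower vertex than $\tau$. By induction from bottom to top, all the $k_\tau$ are non-negative integers.

\smallskip

Let $y_j$ be a token which is not early. It is an output of an event $\tau$, one input of which is an output of another event $\tau_0$. By \eqref{eq:count}, we have $k_{\tau_0}\geqslant k_\tau\geqslant1$. By \eqref{eq:balance}, our component raises the level by the sum of all the $k_\tau$, which is at least $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
Let $r=r_N+r_{N+1}+\cdots$ lie in the kernel of $q$, in a fixed arity, with $r_j\in\G(V)^{(j)}$ and $r_N\neq0$. Since $q$ preserves the augmentations, we have $N\geqslant1$. Let $\Gamma$ be a graph on which $r_N$ has a non-zero component. All its vertices have an output, because $V$ is left reduced. By Lemma~\ref{lem:leading}, the operation $\beta(qr_j)$ is the sum of $\theta_\Gamma(r_j)$, which raises the level by $j$, and of terms which raise it by more. So the component of $\beta(qr)=0$ which raises the level by $N$ is $\theta_\Gamma(r_N)$. This contradicts Lemma~\ref{lem:faithful}.
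\end{proof}

\subsection{Necessity of the weight grading}

\begin{proposition}\label{prop:counter}
There is an augmented dg properad, concentrated in arity $(1,1)$, which admits a functorial transfer and which is not cofibrant.
\end{proposition}

\begin{proof}
Let $\cP$ be the dg algebra generated by $u$ of degree $1$, by $w$ of degree $2$, and by their boundaries $u'$ and $w'$, modulo the dg ideal generated by the relations
\[w=u^2+u'w\ ,\qquad uw-wu+w'w=0\ .\]
It is augmented by sending the generators to $0$. On a gebra $(A,d)$, we have $u'=du+ud$ and $w'=dw-wd$. The operator $x=u+dw$ then satisfies
\[x^2=u^2+u'w-d\,(uw-wu+w'w)=w\ ,\]
so $w=x^2$ and $u=x-dx^2$. Conversely, let $x$ be any linear map of degree $1$ on $A$, and define $u$ and $w$ by these formulas. Then
\[u^2=x^2-xdx^2-dx^3+dx^2dx^2\ ,\qquad u'w=dx^3+xdx^2-dx^2dx^2\ ,\qquad uw-wu=-(dx^2-x^2d)\,x^2\ ,\]
and both relations hold. So a $\cP$-gebra is the same thing as a complex with an arbitrary operator $x$ of degree $1$, and the morphisms correspond. The assignment $x\mapsto pxi$ is a functorial transfer.

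Let $\kk\langle y\rangle$ be the free algebra on an element of degree $1$ whose boundary is $1$. The projection $\kk\langle y\rangle\to\kk\langle y\rangle/(y^2)$ is a surjection between acyclic dg algebras. The assignment $u\mapsto y$, $w\mapsto0$ defines a morphism from $\cP$ to its target. A lift would send $u$ to $y$, for degree reasons, and so $u'$ to $1$. The first relation would then give $y^2=0$ in $\kk\langle y\rangle$. Hence $\cP$ is not cofibrant.
\end{proof}

\begin{remark}
In this example, the transferred operations are polynomials in $i$, $p$, $u$, $w$, and the differentials of the complexes. So Theorem~\ref{thm:main} would be false if these differentials were allowed to appear in transfer formulas.
\end{remark}

\section{Examples}

\subsection{Cobar constructions}
The transfer of \cite[Theorem~4.14]{HLV21} is functorial. By Theorem~\ref{thm:unique}, it is naturally weakly equivalent to the ones given by \eqref{eq:rec} and by \eqref{eq:flow}.

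When $\cC$ is a cooperad, each tree in $dv$ has at most one internal edge, and only the term $-dt\,h$ of $\K$ contributes to \eqref{eq:flow}. A tree with $e\geqslant1$ internal edges can be cut in $e$ ways, and $e\int_t^1(1-s)^{e-1}ds=(1-t)^e$. By induction, it appears in $a(v)$ with the coefficient $(1-t)^e$ and with $h$ on all its internal edges. At $t=0$, this is the classical sum over trees.

\subsection{Homotopy associative bialgebras}
The minimal model of the properad of associative bialgebras \cite{Mar06b,MV09} has generators of degree $m+n-3$ in each arity $(m,n)$ with $m,n\geqslant1$ and $m+n\geqslant3$. Its differential is not quadratic, but it is cellular by Example~\ref{ex:cell}. An inductive transfer algorithm for $A_\infty$-bialgebras was given by Saneblidze--Umble \cite{SU11}. Theorem~\ref{thm:flow} expresses the transferred operations, without any choice, in terms of the differential of the model.

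For instance, let $\mu$ be the product, let $\delta$ be the coproduct, and let $\omega$ be the generator of arity $(2,2)$, normalised by
\[d\omega=\delta\circ\mu-(\mu\otimes\mu)\circ(23)\circ(\delta\otimes\delta)\ .\]
The two graphs have one and four internal edges respectively. Equation \eqref{eq:flow} gives
\[\beta(\omega)=p^{\otimes2}\circ\Big(\omega+\delta\circ h\circ\mu-(\mu\otimes\mu)\circ(23)\circ h_4\circ(\delta\otimes\delta)\Big)\circ i^{\otimes2}\ .\]

\subsection{Strict structures}
Let $\cP=\G(V)/(R)$ be left reduced, with zero differential and with $0\neq R\subset\G(V)^{(\geqslant2)}$. By Proposition~\ref{prop:inj}, it admits no functorial transfer, whatever the genus of its relations and whether or not they are homogeneous. This applies to Lie bialgebras, involutive Lie bialgebras, Frobenius bialgebras, and associative bialgebras.

\subsection{Props}
The proofs of Proposition~\ref{prop:path} and of the first point of Theorem~\ref{thm:HTT} do not use the connectedness of graphs. So every cofibrant dg prop admits a transfer formula. The converse, however, is specific to properads. The prop generated by a degree $0$ cycle $x$ of arity $(1,1)$ with the relation $x\otimes x=0$ has the transfer formula $x\mapsto\pi x\pi$. It has a cellular resolution with generators in the arities $(n,n)$, $n\geqslant1$, in which $y\otimes y\neq0$ for every non-zero $y$ of arity $(1,1)$. This resolution has no section, so the prop is not cofibrant.

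\end{document}
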